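\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\VK}{\mathcal V_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[1]{\langle#1\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A fluid coupled to a non-linear shell]{A short proof of existence and regularity for a viscous fluid coupled to a non-linear Koiter shell}
\author{Claude}
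\date{Autonomous unpublished manuscript}
\keywords{Fluid-structure interaction, Koiter shell, weak solutions, Galerkin method}

\begin{abstract}
Muha and Schwarzacher constructed weak solutions for a three-dimensional incompressible fluid enclosed by a non-linear Koiter shell, and showed that the shell gains almost half a derivative over the energy bounds. We give short proofs of both results. The regularity follows from an explicit solenoidal extension that does not move with the shell and whose adjoint is essentially a depth integral. The solutions are limits of a single Galerkin scheme, with no regularization, decoupling or fixed point argument. Existence is proved for $C^3$ reference surfaces. We also show that the $H^{2+s}$ estimate requires slightly more than $C^3$.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid inside an elastic shell is described by a parabolic equation on a domain whose boundary solves an undamped evolution equation. For the non-linear Koiter model, the energy bounds do not suffice to pass to the limit in the elastic force, which is quadratic in the second derivatives of the displacement. Muha and Schwarzacher \cite{MS} discovered that the viscosity of the fluid provides the missing regularity of the shell, and deduced the existence of weak solutions. The purpose of this paper is to prove their two theorems by simpler means.

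Weak solutions were constructed earlier for plates \cite{CDEG,G}, linear Koiter shells \cite{LR,MC13} and regularized non-linear membranes \cite{MC15}. The regularity proof in \cite{MS} uses a solenoidal extension that depends on the displacement, Bogovski\u{\i}'s operator in negative Sobolev spaces, and commutator estimates between the extension and difference quotients. The existence proof adds a sixth order term and solves the resulting problem by the splitting scheme of \cite{MC15} and the compactness theorem of \cite{MC19}. It then removes the added term with a second abstract compactness theorem.

The extension of \cite{MS} remains in use, see \cite{BMSS}. For a cylinder with slip conditions, M\^{i}ndril\u{a} and Roy \cite{MR} obtain strong convergence of the second derivatives by a more direct argument, within the decoupling method of \cite{LR}. For time-periodic motions of a flat plate, M\^{i}ndril\u{a} \cite{M} reduces the construction to one fixed point argument for a coupled Galerkin system.

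\subsection{The coupled PDE}
Let $\omega=\R^2/\mathbb Z^2$ and let $\varphi\in C^3(\omega;\R^3)$ be an embedding. Put $a_\alpha=\partial_\alpha\varphi$ and $n=a_1\times a_2/|a_1\times a_2|$. For a displacement $\eta:\omega\to\R$ let
\[
\varphi_\eta=\varphi+\eta n,\qquad n(\eta)=\partial_1\varphi_\eta\times\partial_2\varphi_\eta,\qquad
\gamma(\eta)=\frac{\det(a_1+\eta\partial_1n,\,a_2+\eta\partial_2n,\,n)}{|a_1\times a_2|}.
\]
The non-degenerate displacements form the set
\[
\cU=\{\eta\in C(\omega):\ \varphi_\eta\text{ is injective and }\gamma(\eta)\text{ has no zero}\}.
\]
For $\eta\in\cU$, the fluid fills the bounded domain $\Omega_\eta$ enclosed by $\varphi_\eta(\omega)$. As in \cite{MS}, all physical constants are set to one; only their positivity matters. With the Koiter energy $K$ from \eqref{K}, the system is
\begin{equation}\label{FSI}
\begin{aligned}
\partial_tu+(u\cdot\nabla)u&=\divg(2\sym\nabla u-pI),\quad\divg u=0&&\text{in }\Omega_{\eta(t)},\\
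\partial_t^2\eta+K'(\eta)&=-\big((2\sym\nabla u-pI)\circ\varphi_\eta\big)n(\eta)\cdot n&&\text{in }\omega,\\
u\circ\varphi_\eta&=\partial_t\eta\,n&&\text{in }\omega,
\end{aligned}
\end{equation}
with $(u,\eta,\partial_t\eta)(0)=(u_0,\eta_0,\eta_1)$. We write $C_0$ for the initial energy.

\subsection{Main results}
The following are Theorems 1.1 and 1.2 of \cite{MS}, the second with a necessary correction that is explained in Remark~\ref{rem:hyp}. Weak solutions are defined in Definition~\ref{def:weak}, and $\delta_hf=f(\cdot+h)-f$.

\begin{theorem}\label{thm:ex}
Let $\varphi\in C^3$ and $\eta_0\in H^2(\omega)\cap\cU$. Let $u_0\in L^2(\Omega_{\eta_0})$ and $\eta_1\in L^2(\omega)$ be compatible in the sense of \eqref{H}. Then \eqref{FSI} has a weak solution on an interval $[0,T)$, $0<T\le\infty$. If $T<\infty$, then $\eta(t)$ has a uniform limit $\eta(T)$, and either $\varphi_{\eta(T)}$ is not injective or $\gamma(\eta(T))$ has a zero.
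\end{theorem}

\begin{theorem}\label{thm:reg}
Let $\varphi\in C^3$ and $0<s<\frac12$. Every weak solution on $[0,T]$ satisfies $\norm{\partial_t\eta}_{L^2(0,T;H^s(\omega))}\le C_1$ and
\begin{equation}\label{modulus}
\int_0^T\norm{\delta_h\nabla^2\eta}_{L^2}^2\,dt\le C_1\big(|h|^{2s}+\norm{\delta_h\varphi}_{W^{3,1/s}}^2\big),\qquad|h|\le1.
\end{equation}
If also $\varphi\in H^{3+s'}(\omega)$ for some $s'>s$, then $\norm{\eta}_{L^2(0,T;H^{2+s}(\omega))}\le C_1$. The constant depends only on $\varphi$, the exponents, $T$, $C_0$ and a lower bound $\kappa>0$ for the distance of $\eta(t)$ from $C(\omega)\setminus\cU$.
\end{theorem}

\begin{remark}[On the hypotheses]\label{rem:hyp}
If $\varphi\in C^{3,1/2}$, we obtain the $H^{2+s}$ estimate for all $s<\frac12$. In \cite{MS} it is stated for $\varphi\in C^3$. In that generality it is false, because the bending energy contains $\nabla^3\varphi$; Proposition~\ref{prop:counter} gives a counterexample. The dependence on $T$ and $\kappa$ is also present in the proof in \cite{MS}, whose standing assumption (3.2) implies our bound on the distance.
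\end{remark}

\subsection{Novelty \& Significance}
Three changes shorten the argument.

First, we extend the flux through the shell, by a formula that does not involve $\eta$. This extension commutes with $\partial_t$, and its adjoint maps the fluid velocity to $H^{1/2}(\omega)$. The inertia of the fluid can then be estimated together with that of the shell, and no commutators with the extension arise.

Second, the Galerkin basis consists of extended Fourier modes and of fixed fields with compact support in the fluid. The fully coupled discrete problem is an ordinary differential equation. The regularity estimate applies to it directly, so there is only one limit to take.

Third, the velocities converge weakly at every time. Strong convergence then follows from Rellich's theorem and dominated convergence.

Several ingredients are borrowed. The test function $\delta_{-h}\delta_h\eta$ minus a constant, the use of the trace theorem for $\partial_t\eta$, and the substance of Lemmas~\ref{lem:energy} and \ref{lem:garding} are from \cite{MS}. Extension along normal lines, flattening with a loss of integrability, the splitting of test functions and their inward approximation go back to \cite{CDEG,G,LR}. Explicit solenoidal extensions are familiar in flat geometry, see e.g.\ \cite{GH}. The compactness proof adapts Hopf's \cite{H}; for compactness on prescribed moving domains see \cite{FS,Mou}. Restarting a scheme on short time slices is also a known device on such domains \cite{CNO}. No result of these papers is used below. We rely only on textbook material, such as the Sobolev embedding and trace theorems on fixed Lipschitz domains \cite{AF}.

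\smallskip
{\bf Outline of the paper:} Section~\ref{sec:weak} fixes the setting and Section~\ref{sec:ext} constructs the test functions. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}. Section~\ref{sec:comp} contains the compactness argument and Section~\ref{sec:ex} the proof of Theorem~\ref{thm:ex}.

\section{Weak solutions}\label{sec:weak}

\subsection{The elastic energy}
\leavevmode\par\noindent
{\bf Coordinates.}
Let $\Phi(y,z)=\varphi(y)+zn(y)$ and $J=|\det\nabla\Phi|$. We abbreviate
\[
J(\eta)=J(\cdot,\eta)=|a_1\times a_2|\,|\gamma(\eta)|=|n\cdot n(\eta)|.
\]
Let $\eta_*\in\cU$. On the compact graph of $\eta_*$ the map $\Phi$ is injective and $J>0$. Hence $\Phi$ is a $C^2$ diffeomorphism on $\{|z-\eta_*(y)|<5r\}$ for some $r>0$. By the Jordan--Brouwer theorem, each graph in this set has its enclosed domain on one side, the same side for all of them. We may assume that it is the lower side, since exchanging $y_1$ and $y_2$ replaces $(n,\eta)$ by $(-n,-\eta)$ and leaves the problem unchanged. Choose $\ell\in C^\infty(\omega)$ such that $\eta_*$ belongs to
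\[
\cO=\{\eta\in C(\omega):\ \ell+3r<\eta<\ell+4r\}.
\]
We call $\cO$ a \emph{chart}. The charts are open subsets of $C(\omega)$ whose union is $\cU$.

Given a chart, put $Q=\Omega_{\ell+5r}$ and use $(y,z)$ as coordinates on $Q\setminus\Omega_\ell$. For $\eta\in\cO$ we have $\Omega_\eta=\Omega_\ell\cup\{\ell\le z<\eta\}$, and $J(\eta)$ and $|\gamma(\eta)|$ lie between positive constants. Fix a smooth $\sigma(y,z)$, non-decreasing in $z$, with $\sigma=0$ for $z\le\ell+r$ and $\sigma=1$ for $z\ge\ell+2r$.

Unless stated otherwise, \emph{$\eta$ lies in a fixed chart and in a bounded subset of $H^2(\omega)$}. Constants may depend on these two sets, on $\varphi$ and on the exponents. In particular, $\eta$ and $J(\eta)$ are bounded in $W^{1,p}(\omega)$ for every $p<\infty$. We write $\norm\cdot_p$ for the $L^p$ norm.

\smallskip\noindent
{\bf The Koiter energy.}
The changes of metric and of curvature are
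\[
G_{\alpha\beta}=\partial_\alpha\varphi_\eta\cdot\partial_\beta\varphi_\eta-a_\alpha\cdot a_\beta,\qquad
R_{\alpha\beta}=\frac{\partial_{\alpha\beta}\varphi_\eta\cdot n(\eta)}{|a_1\times a_2|}-\partial_{\alpha\beta}\varphi\cdot n.
\]
Let $A=(a_\alpha\cdot a_\beta)^{-1}$ and $\cA X=\frac43(A:X)A+4AXA$. The tensor $\cA$ is uniformly positive definite on symmetric matrices. The energy is
\begin{equation}\label{K}
K(\eta)=\frac14\int_\omega\cA G:G\,dy+\frac1{48}\int_\omega\cA R:R\,dy.
\end{equation}
Since $n\times n=0$, the vector $n(\eta)$ is affine in $\nabla\eta$. Therefore
\begin{equation}\label{R}
R=\gamma(\eta)\nabla^2\eta+P(y,\eta,\nabla\eta),
\end{equation}
where $P$ is a polynomial in $(\eta,\nabla\eta)$ of degree at most two in $\nabla\eta$. Its coefficients are smooth functions of $\nabla\varphi,\nabla^2\varphi,\nabla^3\varphi$. Thus $K$ is a continuous polynomial on $H^2(\omega)$, and $K':H^2\to H^{-2}$ is Lipschitz on bounded sets.

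\subsection{Weak coupled solutions}
A function $f\in H^1(\Omega_\eta)$ is absolutely continuous on almost every normal segment. Its trace is
\begin{equation}\label{trace}
f|_\eta(y)=\lim_{z\uparrow\eta(y)}f(y,z)=\int_\ell^\eta\partial_z(\sigma f)\,dz,
\end{equation}
and $f\mapsto f|_\eta$ is bounded into $L^2(\omega)$. Translating in $z$ and mollifying shows that $C^1(\overline Q)$ is dense in $H^1(\Omega_\eta)$. As $n(\eta)\in L^2(\omega)$, Gauss' theorem extends to $H^1(\Omega_\eta)$. In particular, functions with zero trace stay in $H^1$ when extended by zero. Only $\eta\in C\cap H^1$ is used here, so the same holds in space-time, with $(t,y)$ in place of $y$.

Let $\cH=L^2(\R^3;\R^3)\times L^2(\omega)$, with scalar product $\skp{\cdot,\cdot}$. Let $\cH_\eta$ be the closed subspace of all $(u,v)$ such that $u=0$ outside $\Omega_\eta$ and
\begin{equation}\label{H}
\int_{\Omega_\eta}u\cdot\nabla\psi\,dx=\int_\omega J(\eta)\,v\,\psi\circ\varphi_\eta\,dy\qquad\text{for all }\psi\in C^1(\R^3).
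\end{equation}
This says that $u$ is solenoidal and has the same normal trace as $vn$. By Gauss' theorem it holds if $u\in H^1(\Omega_\eta)$, $\divg u=0$ and $u|_\eta=vn$. It implies $\int_\omega J(\eta)v=0$. The data are \emph{compatible} if $U_0=(u_0,\eta_1)\in\cH_{\eta_0}$.

A pair is regarded as an element of $\cH$ by setting its first component to zero outside the current fluid domain. Derivatives are taken before this truncation. Put $\VK=L^\infty(0,T;H^2(\omega))\cap W^{1,\infty}(0,T;L^2(\omega))$. A \emph{test pair} is a pair $\Theta=(q,\xi)$ with
\[
\xi\in\VK,\quad q\in L^\infty_tH^1(\Omega_\eta),\quad\partial_tq\in L^2_tL^2(\Omega_\eta),\quad\divg q=0,\quad q|_\eta=\xi n.
\]

\begin{definition}[Weak solution]\label{def:weak}
Write $U=(u,\partial_t\eta)$. We call $(u,\eta)$ a weak solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(i)] $\eta\in\VK$, $\eta(t)\in\cU$ for all $t$, $u\in L^\infty_tL^2(\Omega_\eta)\cap L^2_tH^1(\Omega_\eta)$, $\divg u=0$ and $u|_\eta=\partial_t\eta\,n$.
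\item[(ii)] For almost every $t$,
\[
\tfrac12\norm{U(t)}_\cH^2+K(\eta(t))+2\int_0^t\norm{\sym\nabla u}_2^2\le C_0:=\tfrac12\norm{U_0}_\cH^2+K(\eta_0).
\]
\item[(iii)] For every test pair, in $\mathcal D'(0,T)$,
\begin{equation}\label{weak}
\frac d{dt}\skp{U,\Theta}=\skp{U,\partial_t\Theta}+\int_{\Omega_\eta}(u\otimes u-2\sym\nabla u):\nabla q\,dx-K'(\eta)\xi.
\end{equation}
\item[(iv)] $\eta(0)=\eta_0$, and $U(t)\rightharpoonup U_0$ in $\cH$ as $t\downarrow0$.
\end{enumerate}
A weak solution on $[0,T)$ is one on every $[0,T']$ with $T'<T$.
\end{definition}

In \cite{MS} the bound on $\nabla q$ is only $L^2$ in time, which does not ensure that the convective term is integrable. The proof of Lemma~\ref{lem:dense}(b) gives \eqref{weak} for those $q$ as well, whenever the natural bound $\norm u_4^2\norm q_{H^1}$ for that term is integrable.

\subsection{Fractional spaces}
The adjoint of $\delta_h$ in $L^2(\omega)$ is $\delta_{-h}$. Fourier series give
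\begin{align}
\norm{\delta_hf}_{H^{a-b}}&\le C|h|^b\norm f_{H^a},&&a\in\R,\ 0\le b\le1,\label{diff}\\
\norm f_{H^s}^2&\le C\norm f_2^2+C\int_{|h|<1}\frac{\norm{\delta_hf}_2^2}{|h|^{2+2s}}\,dh,&&0<s<1.\label{slob}
\end{align}
On $\omega$ we have $W^{1,4/3}\subset H^{1/2}\subset L^4$, and multiplication by a function in $W^{1,4}$ is bounded on $W^{1,4/3}$ and on $H^1$.

\begin{lemma}\label{lem:emb}
For $0<s<\frac12$ and $f\in H^1(\Omega_\eta)$,
\[
\norm f_{L^5(\Omega_\eta)}+\norm{f|_\eta}_{H^s(\omega)}+\Big\|\int_\ell^\eta f\,dz\Big\|_{W^{1,4/3}(\omega)}\le C\norm f_{H^1(\Omega_\eta)}.
\]
\end{lemma}
\begin{proof}
By density let $f\in C^1$. Put $\tilde f(y,\tau)=f(y,\ell+\tau(\eta-\ell))$ on $\omega\times(0,1)$. The Jacobian $\eta-\ell$ lies in $(3r,4r)$, and $\nabla\eta$ is bounded in every $L^p$, $p<\infty$. The chain rule and H\"older's inequality give $\norm{\tilde f}_{W^{1,p}}\le C_p\norm f_{H^1}$ for all $p<2$. For $p$ close to $2$ we have $W^{1,p}\subset L^5$, and the trace space $W^{1-1/p,p}(\omega)$ embeds in $H^s(\omega)$. On $\Omega_\ell$ the usual Sobolev inequality applies. Finally, $\int_\ell^\eta f\,dz=(\eta-\ell)\int_0^1\tilde f\,d\tau$.
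\end{proof}

\section{Solenoidal extensions and smooth approximations}\label{sec:ext}

For $g\in L^2(\omega)$ with mean zero let $\mathbf g=\nabla\Delta^{-1}g$, so that $\divg_y\mathbf g=g$. Define $Eg=0$ in $\Omega_\ell$ and
\begin{equation}\label{E}
Eg=\frac1J\nabla\Phi\begin{pmatrix}-\partial_z(\sigma\mathbf g)\\ \divg_y(\sigma\mathbf g)\end{pmatrix}\qquad\text{in }Q\setminus\Omega_\ell.
\end{equation}
The operator $E$ depends only on the chart.

\begin{proposition}[Solenoidal extension]\label{prop:E}
\leavevmode
\begin{enumerate}
\item[(a)] $E$ is bounded from $L^2(\omega)$, $H^1(\omega)$, $C^1(\omega)$ to $L^2(Q)$, $H^1(Q)$, $C^1(\overline Q)$, respectively. Moreover $\divg Eg=0$, and $Eg=gn/J$ for $z>\ell+2r$.
\item[(b)] For every $u\in H^1(\Omega_\eta)$ there is a function $m$ such that
\[
\norm m_{W^{1,4/3}(\omega)}\le C\norm u_{H^1},\qquad\int_{\Omega_\eta}u\cdot Eg\,dx=\int_\omega mg\,dy\quad\text{for all such }g.
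\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The matrix $\nabla\Phi/J$ is $C^1$, and $\nabla\Delta^{-1}$ is convolution with an integrable kernel. This gives the bounds. The column vector in \eqref{E} is divergence free in $(y,z)$, and the Piola transform preserves this property. For $z>\ell+2r$ the column equals $(0,0,g)$, and $\partial_z\Phi=n$.

(b) Write $(\nabla\Phi)^Tu=(v',v_3)\in H^1$. Since $dx=J\,dy\,dz$,
\[
\int_{\Omega_\eta}u\cdot Eg\,dx=\int_\omega\Big(g\int_\ell^\eta\sigma v_3\,dz+\mathbf g\cdot b\Big)dy,\qquad b=\int_\ell^\eta(v_3\nabla_y\sigma-\partial_z\sigma\,v')\,dz.
\]
Take $m=\int_\ell^\eta\sigma v_3\,dz-\Delta^{-1}\divg b$. Lemma~\ref{lem:emb} bounds the first term. The $H^1$ norm of the second is at most $C\norm b_2\le C\norm u_2$.
\end{proof}

For $\zeta\in L^2(\omega)$ we now put
\begin{equation}\label{T}
j=J(\eta),\qquad c=\frac{\int_\omega j\zeta}{\int_\omega j},\qquad\xi=\zeta-c,\qquad\cT_\eta\zeta=\big(E(j\xi),\xi\big).
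\end{equation}
By Proposition~\ref{prop:E}(a), the field $E(j\xi)$ has trace $\xi n$, and
\begin{equation}\label{Tbound}
\norm{\cT_\eta\zeta}_\cH\le C\norm\zeta_2,\qquad\norm{E(j\xi)}_{H^1(Q)}\le C\norm\zeta_{H^1}.
\end{equation}
If $\eta,\zeta\in\VK$, then $\partial_tE(j\xi)=E\,\partial_t(j\xi)$ and $|\partial_tj|\le C|\partial_t\eta|$. Differentiating $\int_\omega j\xi=0$ gives
\begin{equation}\label{cprime}
c'\int_\omega j=\int_\omega j\,\partial_t\zeta+\int_\omega\xi\,\partial_tj.
\end{equation}
Hence $\cT_\eta\zeta$ is a test pair, with
\begin{equation}\label{Ttime}
\norm{\partial_t\cT_\eta\zeta}_\cH\le C\big(\norm{\partial_t\zeta}_2+\norm{\partial_t\eta}_2\norm\zeta_\infty\big).
\end{equation}

\begin{lemma}[Smooth approximation]\label{lem:S}
On fields vanishing outside $\Omega_{\ell+4r}$ there are linear smoothing operators $S_\eps$, depending only on the chart, with the following properties. They are uniformly bounded and converge strongly to the identity in $L^2(\R^3)$ and in $H^1(\R^3)$. They preserve solenoidality in $\R^3$. If $w=0$ outside $\Omega_\eta$ and $\eps$ is small, then $S_\eps w\in C_c^\infty(\Omega_{\eta-\eps/2})$.
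\end{lemma}
\begin{proof}
Let $\Psi_\eps:Q\to\R^3$ be the identity on $\Omega_\ell$, and $(y,z)\mapsto(y,z+\eps\sigma)$ elsewhere. These diffeomorphisms tend to the identity in $C^2$. So the Piola transforms $\det(\nabla\Psi_\eps)(\nabla\Psi_\eps)^{-1}w\circ\Psi_\eps$, extended by zero, have the stated bounds and convergence and preserve solenoidality. They vanish outside $\Omega_{\eta-\eps}$ if $w$ vanishes outside $\Omega_\eta$. Mollify them at scale $\eps^3$. The claim on the support follows because $\eta$ is bounded in $C^{0,1/2}$.
\end{proof}

Let $(e_k)$ enumerate the non-constant real Fourier modes on $\omega$. Let $X_N$ be the space of trigonometric polynomials of degree at most $N$, and $P_N$ the orthogonal projection onto it. For every finite union $F\subset\R^3$ of closed rational balls, choose a countable $H^1$-dense subset of the smooth solenoidal fields supported in $F$. Let $(w_k)$ enumerate all the chosen fields. The \emph{basic pairs} for $\eta$ are the $\cT_\eta e_k$ and those $(w_k,0)$ with $\supp w_k\subset\Omega_\eta$. Note that $\cT_\eta1=0$.

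\begin{lemma}[Density]\label{lem:dense}
\leavevmode
\begin{enumerate}
\item[(a)] The basic pairs span a dense subspace of $\cH_\eta$.
\item[(b)] Let $(u,\eta)$ satisfy {\rm(i)} of Definition~\ref{def:weak}, with $\eta(t)\in\cO$. Suppose that \eqref{weak} holds for every $\cT_\eta e_k$, and for every $(w_k,0)$ on the time intervals where this pair is basic. Then \eqref{weak} holds for all test pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(q,\xi)\in\cH_\eta$. Since $\int_\omega J(\eta)\xi=0$, we can write
\begin{equation}\label{split}
(q,\xi)=\cT_\eta\xi+(w,0).
\end{equation}
The first term is the limit of $\cT_\eta P_N\xi\in\cH_\eta$. Hence $(w,0)\in\cH_\eta$, so $w$ is solenoidal in $\R^3$. It is the limit of $S_\eps w$, and each $S_\eps w$ is a limit of fields $w_k$ supported in $\Omega_\eta$.

(b) The identity \eqref{weak} is linear in $\Theta$ and local in time. By the product rule it survives multiplication of $\Theta$ by an $H^1$ function of $t$. Since $u\in L^2_tL^4$, it also survives limits in which $\partial_t\Theta$ converges in $L^2_t\cH$ and $\Theta(t)$ converges boundedly in $H^1\times H^2$ for almost every $t$.

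Split a test pair as in \eqref{split}. By \eqref{Tbound} and \eqref{Ttime}, $\cT_\eta P_N\xi\to\cT_\eta\xi$ is such a limit. The field $w$ has zero trace, so its zero extension lies in $L^\infty_tH^1(\R^3)\cap H^1_tL^2(\R^3)$. As $S_\eps$ commutes with $\partial_t$, also $S_\eps w\to w$ is such a limit.

It remains to treat $S_\eps w$ for fixed $\eps$. On a short time interval $I$, its supports lie in one set $F$ as above, with $F\subset\Omega_{\eta(t)}$ for all $t\in I$. Thus $S_\eps w\in H^1(I;Y)$, where $Y\subset H^1(\R^3)$ is the closed span of the $w_k$ supported in $F$. Its orthogonal projections onto finite spans of these $w_k$ converge in $H^1(I;Y)$.
\end{proof}

\section{The regularity result}\label{sec:reg}

\subsection{Estimates for the structure}
We begin with the consequences of the energy inequality.

\begin{lemma}[Korn's inequality]\label{lem:korn}
If $u\in H^1(\Omega_\eta)$ is solenoidal and $u|_\eta$ is parallel to $n$, then $\norm u_{H^1}\le C(\norm{\sym\nabla u}_2+\norm u_2)$.
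\end{lemma}
\begin{proof}
Consider the symmetric form $B(v,w)=\int_{\Omega_\eta}(\nabla v^T:\nabla w-\divg v\divg w)\,dx$. It vanishes for $w\in C_c^\infty(\Omega_\eta)$, and so, by Lemma~\ref{lem:S}, whenever $w$ has zero trace. Put $\nu=\sigma n\in C^1(\overline Q)$ and $f=u\cdot\nu$. Then $u-f\nu$ has zero trace, so $B(u,u)=B(f\nu,f\nu)$. In the last integrand, the terms quadratic in $\nabla f$ are $(\nu\cdot\nabla f)^2-(\nu\cdot\nabla f)^2=0$. Consequently
\[
\norm{\nabla u}_2^2=2\norm{\sym\nabla u}_2^2-B(u,u)\le2\norm{\sym\nabla u}_2^2+C\norm u_2\norm u_{H^1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\eta\in\VK$ satisfy $\frac12\norm{\partial_t\eta}_2^2+K(\eta)\le C_0+1$. Then
\[
\norm{\eta(t)}_{W^{1,4}}+\norm{\gamma(\eta)\nabla^2\eta(t)}_2\le C_*,\qquad\norm{\eta(t)-\eta(t')}_\infty\le C_*|t-t'|^{1/3},
\]
where $C_*$ depends only on $\varphi$ and $C_0$, and not on a chart.
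\end{lemma}
\begin{proof}
The energy bounds $G$ and $R$ in $L^2$. Since $\operatorname{tr}G=|\nabla\varphi_\eta|^2-|\nabla\varphi|^2$, the function $|\nabla(\eta n)|^2=|\nabla\eta|^2+\eta^2|\nabla n|^2$ is bounded in $L^2$. The first summand bounds $\nabla\eta$ in $L^4$, and hence the oscillation of $\eta$. The second then bounds its mean, because $\nabla n\not\equiv0$ on a closed surface. Now \eqref{R} bounds $\gamma(\eta)\nabla^2\eta$. The last claim follows from $\norm f_\infty\le C\norm f_2^{1/3}\norm f_{W^{1,4}}^{2/3}$.
\end{proof}

Let $(u,\eta)$ satisfy (i) and (ii) of Definition~\ref{def:weak}, with $\eta(t)\in\cO$. Lemmas~\ref{lem:energy}, \ref{lem:korn} and \ref{lem:emb}, together with $\norm u_4\le\norm u_2^{1/6}\norm u_5^{5/6}$, give for $s<\frac12$
\begin{equation}\label{apriori}
\norm\eta_{\VK}+\norm u_{L^\infty_tL^2}+\norm u_{L^2_tH^1}+\norm u_{L^{12/5}_tL^4}+\norm{\partial_t\eta}_{L^2_tH^s}\le C.
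\end{equation}

\begin{lemma}\label{lem:garding}
Let $0<s<\frac12$, $p=1/s$ and $M=\frac1{24}\gamma(\eta)\cA R$. For $\zeta\in H^2(\omega)$ and $|h|\le1$,
\begin{gather}
\Big|K'(\eta)\zeta-\int_\omega M:\nabla^2\zeta\,dy\Big|\le C\norm\zeta_{W^{1,p}},\label{principal}\\
\norm{\delta_h\nabla^2\eta}_2^2\le C\,K'(\eta)(\delta_{-h}\delta_h\eta)+C'\big(|h|^{2s}+\norm{\delta_h\varphi}_{W^{3,p}}^2\big).\label{garding}
\end{gather}
\end{lemma}
\begin{proof}
We have $K'(\eta)\zeta=\int_\omega(\frac12\cA G:G'\zeta+\frac1{24}\cA R:R'\zeta)$. By \eqref{R},
\[
|G'\zeta|+|R'\zeta-\gamma(\eta)\nabla^2\zeta|\le C(1+|\nabla\eta|^2+|\nabla^2\eta|)|\zeta|+C(1+|\nabla\eta|)|\nabla\zeta|.
\]
Since $p>2$, the right side has $L^2$ norm at most $C\norm\zeta_{W^{1,p}}$. This proves \eqref{principal}.

From $H^{2-2s}\subset W^{1,p}$ and \eqref{diff} we get $\norm{\delta_h\eta}_{W^{1,p}}\le C|h|^{2s}$. Hence
\[
K'(\eta)(\delta_{-h}\delta_h\eta)\ge\int_\omega\delta_hM:\delta_h\nabla^2\eta\,dy-C|h|^{2s}.
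\]
Writing $\gamma=\gamma(\eta)$, we have
\[
24\,\delta_hM=(\gamma^2\cA)(\cdot+h)\,\delta_h\nabla^2\eta+\delta_h(\gamma^2\cA)\nabla^2\eta+\delta_h(\gamma\cA P).
\]
The tensor $\gamma^2\cA$ is uniformly positive definite. It is bounded in $W^{1,4}\subset C^{0,1/2}$, so the second term is $O(|h|^{1/2})$ in $L^2$. Next, $\gamma\cA P$ is a sum of products of $\eta$, $\partial_\alpha\eta$ and smooth functions of $\nabla\varphi,\nabla^2\varphi,\nabla^3\varphi$. Every factor is bounded in all Lebesgue spaces with finite exponent. Taking differences one factor at a time gives
\[
\norm{\delta_h(\gamma\cA P)}_2\le C\big(\norm{\delta_h\eta}_{W^{1,p}}+\norm{\delta_h\varphi}_{W^{3,p}}\big).
\]
Young's inequality yields \eqref{garding}.
\end{proof}

\subsection{Closing the estimates: proof of Theorem~\ref{thm:reg}}
The equation enters only through the next proposition. We state it so that it also covers the Galerkin approximations.

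\begin{proposition}\label{prop:key}
Let $(u,\eta)$ satisfy {\rm(i)} and {\rm(ii)} of Definition~\ref{def:weak}, with $\eta(t)\in\cO$, and let $0<s<\frac12$. If $\zeta\in\VK$ and \eqref{weak} holds for $\Theta=\cT_\eta\zeta$, then
\begin{equation}\label{key}
\Big|\int_0^TK'(\eta)\zeta\,dt\Big|\le C\big(\norm\zeta_{L^\infty_tH^1}+\norm{\partial_t\zeta}_{L^2_tH^{-s}}\big).
\end{equation}
If this applies to $\zeta=\delta_{-h}\delta_h\eta$, then \eqref{modulus} holds.
\end{proposition}
\begin{proof}
Use the notation \eqref{T} and integrate \eqref{weak} over $(0,T)$. By \eqref{Tbound} and \eqref{apriori}, the endpoint values of $\skp{U,\Theta}$, the convective term and the viscous term are bounded by $C\norm\zeta_{L^\infty_tH^1}$. So is $K'(\eta)(\zeta-\xi)=c\,K'(\eta)1$.

Only the inertial term remains. Proposition~\ref{prop:E}(b), with $g=\partial_t(j\xi)$, turns it into an integral over the shell:
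\[
\skp{U,\partial_t\Theta}=\int_\omega(jm+\partial_t\eta)\,\partial_t\xi\,dy+\int_\omega m\,\xi\,\partial_tj\,dy.
\]
Here $\norm{jm+\partial_t\eta}_{H^s}+\norm m_4\le C\norm u_{H^1}$, while $\norm{\partial_tj}_2\le C$ and $\norm\xi_4\le C\norm\zeta_{H^1}$. By \eqref{cprime}, $\norm{\partial_t\xi}_{H^{-s}}\le C(\norm{\partial_t\zeta}_{H^{-s}}+\norm\zeta_2)$. Therefore
\[
|\skp{U,\partial_t\Theta}|\le C\norm u_{H^1}\big(\norm{\partial_t\zeta}_{H^{-s}}+\norm\zeta_{H^1}\big),
\]
and \eqref{key} follows.

For $\zeta=\delta_{-h}\delta_h\eta$, \eqref{diff} gives $\norm\zeta_{H^1}\le C|h|$ and $\norm{\partial_t\zeta}_{H^{-s}}\le C|h|^{2s}\norm{\partial_t\eta}_{H^s}$. So the right side of \eqref{key} is at most $C|h|^{2s}$, and \eqref{garding} gives \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The functions with $W^{1,4}$ norm at most $C_*$ and distance at least $\kappa$ from $C(\omega)\setminus\cU$ form a compact subset of $\cU$. Cover it by finitely many charts. A Lebesgue number for this cover and the H\"older bound of Lemma~\ref{lem:energy} divide $[0,T]$ into a controlled number of intervals, on each of which $\eta$ stays in one chart. On each interval, \eqref{apriori} and Proposition~\ref{prop:key} give the first two claims.

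Now let $\varphi\in H^{3+s'}$, where we may assume $s<s'\le\frac12$. Choose $\theta<\frac12$ with $2\theta s'>s$. Interpolation between $L^2$ and $L^\infty$ gives
\[
\norm{\delta_h\varphi}_{W^{3,1/\theta}}\le C\norm{\delta_h\varphi}_{H^3}^{2\theta}\le C|h|^{2\theta s'}.
\]
By \eqref{modulus} with $\theta$ in place of $s$, we get $\int_0^T\norm{\delta_h\nabla^2\eta}_2^2\,dt\le C|h|^{4\theta s'}$. Since $4\theta s'>2s$, the last claim follows from \eqref{slob}.
\end{proof}

\subsection{The smoothness of the reference surface}
This subsection justifies Remark~\ref{rem:hyp} and is not used elsewhere.

\begin{proposition}\label{prop:counter}
There are a $C^3$ embedding $\varphi$ and a smooth $\eta_0\in\cU$ such that no weak solution with $\eta(0)=\eta_0$ has $\eta\in L^2(0,T;H^{2+s}(\omega))$, for any $s,T>0$.
\end{proposition}
\begin{proof}
Perturbing a smooth torus with a flat piece, we can arrange that $\varphi(y)=(y_1,y_2,f(y_1))$ on a disc $D$, where $f'''=\eps\sum_{k\ge1}k^{-2}\cos(2^ky_1)$ and $\eps>0$. Take $\eta_0$ smooth and small, with $\eta_0\partial_1\eta_0>0$ on $D$. On $D$ we have
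\[
\partial_2n=0,\qquad\partial_1n=-\frac{f''a_1}{(1+f'^2)^{3/2}},\qquad a_1\cdot n(\eta)=-|a_1\times a_2|\,\partial_1\eta.
\]
Hence all coefficients of $P$ are $C^1$, except in the term $f'''(1+f'^2)^{-3/2}\eta\,\partial_1\eta$ of $P_{11}$.

Suppose that $\eta\in L^2_tH^{2+s}$, with $s<\frac12$. Then on $D$
\[
M_{11}-bf'''\in L^2_tH^s,\qquad b=\tfrac1{24}\gamma(\eta)\cA^{1111}(1+f'^2)^{-3/2}\eta\,\partial_1\eta.
\]
Here $b\in L^\infty_tH^1\cap C_tL^2$ and $b(0)>0$. Fix $0\le\psi\in C_c^\infty(D)$, $\psi\ne0$. After decreasing $T$, the solution stays in one chart and $\beta=\psi\int_0^Tb\,dt\in H^1_0(D)$ has positive integral. Apply \eqref{key} and \eqref{principal} to $\zeta=4^{-k}\psi\cos(2^ky_1)$. This gives $\int_0^T\!\int_DM_{11}\psi\cos(2^ky_1)=O(2^{-k})$, and hence
\[
\int_D\beta f'''\cos(2^ky_1)\,dy=O(2^{-ks}).
\]
But $\beta\in H_0^1(D)$ and $|2^k\pm2^i|\ge2^{k-1}$ for $i\ne k$. So the left side equals $\frac\eps{2k^2}\int_D\beta+O(2^{-k})$, a contradiction for large $k$.
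\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proposition}\label{prop:comp}
Let $(u_N,\eta_N)$ satisfy {\rm(i)} and {\rm(ii)} of Definition~\ref{def:weak} at every $t\in[0,T]$, with bounded initial energies. Let $\eta_N\to\eta$ uniformly, with $\eta_N(t),\eta(t)\in\cO$. Let $\Theta_N$ be either $\cT_{\eta_N}e_k$ on $I=[0,T]$, or $(w_k,0)$ on a compact interval $I$ on which this pair is basic for $\eta(t)$. Assume in each case that, for large $N$, the function $\skp{U_N,\Theta_N}$ is continuous on $I$ and satisfies \eqref{weak} there.

Then there is a weakly continuous $U:[0,T]\to\cH$, with $U(t)\in\cH_{\eta(t)}$, such that along a subsequence
\[
U_N(t)\rightharpoonup U(t)\ \text{ for every }t,\qquad U_N\to U\ \text{ in }L^2(0,T;\cH).
\]
\end{proposition}
\begin{proof}
{\bf Weak convergence.} By \eqref{Tbound}, \eqref{Ttime} and \eqref{apriori}, the right side of \eqref{weak} is bounded in $L^{6/5}(I)$. So the functions $\skp{U_N,\Theta_N}$ are equicontinuous. Countably many intervals $I$ suffice, and along a diagonal subsequence all these functions converge uniformly.

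Fix $t$. Passing to the limit in \eqref{H} shows that every weak cluster point of $U_N(t)$ lies in $\cH_{\eta(t)}$. Since $\cT_{\eta_N(t)}e_k\to\cT_{\eta(t)}e_k$ in $\cH$, its scalar products with the basic pairs are the limits just found. By Lemma~\ref{lem:dense}(a) there is only one cluster point, which we call $U(t)$. These limits are continuous in time. So the same argument, applied to $U(t_i)$ with $t_i\to t$, shows that $U$ is weakly continuous.

{\bf Strong convergence.} Fix $t$ again. Along any subsequence on which $\norm{u_N(t)}_{H^1}$ is bounded, $U_N(t)\to U(t)$ strongly. Indeed, Rellich's theorem applies on interior subdomains of $\Omega_{\eta(t)}$. By Lemma~\ref{lem:emb}, the $L^5$ bound controls the remaining strip, and $\partial_t\eta_N(t)$ is bounded in $H^{1/4}(\omega)$. For $\eps>0$ consider the uniformly bounded functions
\[
f_N(t)=\big(\norm{U_N(t)-U(t)}_\cH^2-\eps\norm{u_N(t)}_{H^1}^2\big)_+.
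\]
If $f_N(t)>0$, then $\norm{u_N(t)}_{H^1}^2\le C/\eps$. Hence $f_N(t)\to0$ for every $t$. Dominated convergence and \eqref{apriori} give $\limsup_N\int_0^T\norm{U_N-U}_\cH^2\,dt\le C\eps$, and $\eps$ is arbitrary.
\end{proof}

\section{The existence result}\label{sec:ex}

\subsection{The approximate system}
Let the ball of radius $d$ about $\eta_0$ in $C(\omega)$ lie in a chart $\cO$. With $C_*$ from Lemma~\ref{lem:energy}, put
\begin{equation}\label{T0}
T_0=\big(d/(4C_*)\big)^3.
\end{equation}
Take $N$ so large that $1/N<r$, $\norm{P_N\eta_0-\eta_0}_\infty\le d/4$ and $K(P_N\eta_0)\le K(\eta_0)+1$. We construct $\eta_N:[0,T_0]\to X_N$ and $U_N=(u_N,\partial_t\eta_N)$ on consecutive intervals $[t_i,t_{i+1})$, starting from $t_0=0$, $\eta_N(0)=P_N\eta_0$ and $U_N(0-)=U_0$.

\smallskip\noindent
{\bf One step.}
At time $t_i$, choose a basis of the space
\[
W_i=\operatorname{span}\{w_k:\ k\le N,\ \supp w_k\subset\Omega_{\eta_N(t_i)-1/N}\}.
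\]
Consider $\eta\in X_N\cap\cO$ with $\norm{\eta-\eta_N(t_i)}_\infty<1/N$. Let $\Theta_1(\eta),\dots,\Theta_L(\eta)$ list the pairs $\cT_\eta e_k$ with $e_k\in X_N$ and the pairs $(w,0)$ with $w$ in the chosen basis. They are linearly independent in $\cH_\eta$, because the $e_k$ are independent modulo constants and the $w$ are supported in $\Omega_\eta$. They depend smoothly on $\eta$, with values in $C^1(\overline Q)\times X_N$. So their Gram matrix in $\cH_\eta$ is invertible and is a $C^1$ function of $\eta$.

Let $U_N(t_i)$ be the orthogonal projection in $\cH$ of $U_N(t_i-)$ onto the span of the $\Theta_l(\eta_N(t_i))$. For $t>t_i$ we require that $U_N$ lies in the span of the $\Theta_l(\eta_N)$, that its second component is $\partial_t\eta_N$, and that \eqref{weak} holds for each $\Theta_l(\eta_N)$.

The Gram matrix expresses $U_N$, and hence $\partial_t\eta_N$ and $\partial_t\Theta_l(\eta_N)$, through $\eta_N$ and the numbers $p_l=\skp{U_N,\Theta_l(\eta_N)}$. The requirements are therefore an explicit first order system of ordinary differential equations for $(\eta_N,p)$, with continuous right side. Peano's theorem gives a local solution, and $u_N$ is $C^1$ in $(t,x)$. We stop at the first time $t_{i+1}$ at which $\norm{\eta_N(t)-\eta_N(t_i)}_\infty=1/(2N)$ or $t=T_0$.

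\smallskip\noindent
{\bf Uniform estimates.}
By the product rule, \eqref{weak} holds within a step for combinations of the $\Theta_l$ with $C^1$ coefficients. In particular it holds for $\Theta=U_N$. The boundary moves with the solenoidal field $u_N$, so Reynolds' transport theorem gives
\[
\frac d{dt}\,\frac12\norm{U_N}_\cH^2=\skp{U_N,\partial_tU_N}+\int_{\Omega_{\eta_N}}u_N\otimes u_N:\nabla u_N\,dx.
\]
Subtract this from \eqref{weak} and integrate. The projections do not increase $\norm{U_N}_\cH$, so
\begin{equation}\label{energyN}
\tfrac12\norm{U_N(t)}_\cH^2+K(\eta_N(t))+2\int_0^t\norm{\sym\nabla u_N}_2^2\le\tfrac12\norm{U_0}_\cH^2+K(P_N\eta_0).
\end{equation}
Lemma~\ref{lem:energy} and \eqref{T0} give $\norm{\eta_N(t)-\eta_0}_\infty\le d/2$. Thus $(\eta_N,p)$ stays in a compact subset of the domain of the differential equation, and every step can be completed. By the same lemma, every step but the last has length at least $(2NC_*)^{-3}$. So $T_0$ is reached in finitely many steps, and \eqref{apriori} holds uniformly in $N$.

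The pairs $\cT_{\eta_N}e_k$ with $e_k\in X_N$ belong to the Galerkin space in every step. The projections therefore leave $\skp{U_N,\cT_{\eta_N}e_k}$ unchanged, and \eqref{weak} holds for these pairs on all of $[0,T_0]$. By the product rule it holds for $\cT_{\eta_N}\zeta$ whenever $\zeta:[0,T_0]\to X_N$ is Lipschitz. Since $X_N$ is translation invariant, this includes $\zeta=\delta_{-h}\delta_h\eta_N$. Proposition~\ref{prop:key} and the continuity of $\nabla^3\varphi$ give
\begin{equation}\label{equi}
\lim_{h\to0}\ \sup_N\int_0^{T_0}\norm{\delta_h\nabla^2\eta_N}_2^2\,dt=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ex}}
\leavevmode\par\noindent
{\bf Convergence.}
By \eqref{apriori} and the Arzel\`a--Ascoli theorem, a subsequence satisfies $\eta_N\to\eta$ in $C([0,T_0];W^{1,4})$, with $\eta\in\VK$, $\eta(0)=\eta_0$ and $\eta(t)\in\cO$. Any fixed spatial mollification of $\eta_N$ then converges in $L^2_tH^2$. By \eqref{equi}, the mollification error is small uniformly in $N$. Hence
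\begin{equation}\label{H2}
\eta_N\to\eta\ \text{ in }L^2_tH^2,\qquad K'(\eta_N)\to K'(\eta)\ \text{ in }L^2_tH^{-2}.
\end{equation}

Suppose that $\supp w_k\subset\Omega_{\eta(t)}$ for all $t$ in a compact interval $I$. For large $N$ we then have $\supp w_k\subset\Omega_{\eta_N(t)-2/N}$ on $I$. So $w_k\in W_i$ for every step that meets $I$. Consequently $\skp{U_N,(w_k,0)}$ has no jumps on $I$ and satisfies \eqref{weak} there.

Proposition~\ref{prop:comp} now applies and gives a limit $U=(u,\partial_t\eta)$. Extend $u_N$ and $\nabla u_N$ by zero outside $\Omega_{\eta_N}$. Interpolation with the $L^2_tL^5$ bound, and testing on interior cylinders, show that
\begin{equation}\label{uconv}
u_N\to u\ \text{ in }L^2_tL^4,\qquad\nabla u_N\rightharpoonup\nabla u\ \text{ in }L^2_tL^2.
\end{equation}

\smallskip\noindent
{\bf The limit is a weak solution.}
By \eqref{uconv} we can pass to the weak limit in $\partial_t\eta_N\,n=\int_\ell^{\eta_N}\partial_z(\sigma u_N)\,dz$. In view of \eqref{trace}, this proves (i).

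For every $t$, \eqref{R} shows that $G(\eta_N(t))$ and $R(\eta_N(t))$ converge weakly in $L^2$ to $G(\eta(t))$ and $R(\eta(t))$. Also $K(P_N\eta_0)\to K(\eta_0)$. Lower semicontinuity in \eqref{energyN} gives (ii), at every $t$.

We have $J(\eta_N)\to J(\eta)$ in $C_tW^{1,4}\cap H^1_tL^2$. Since $E$ is a fixed operator, $\cT_{\eta_N}e_k\to\cT_\eta e_k$ in $L^\infty_t(H^1(Q)\times H^2(\omega))$, and the time derivatives converge in $L^2_t(L^2(Q)\times L^2(\omega))$. With \eqref{H2} and \eqref{uconv}, every term of \eqref{weak} passes to the limit for the basic pairs. Lemma~\ref{lem:dense}(b) gives (iii).

Finally, for each basic pair at $t=0$ and large $N$, the first projection gives $\skp{U_N(0),\Theta_N(0)}=\skp{U_0,\Theta_N(0)}$. So $U(0)-U_0\in\cH_{\eta_0}$ is orthogonal to all basic pairs, and it vanishes by Lemma~\ref{lem:dense}(a). As $U$ is weakly continuous, (iv) holds.

\smallskip\noindent
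{\bf Continuation.}
At time $T_0$ we have $\eta(T_0)\in H^2\cap\cU$ and $U(T_0)\in\cH_{\eta(T_0)}$, and the energy is at most $C_0$. We can therefore restart with the same $C_*$.

The concatenation is a weak solution. The energy inequalities add up. Every test pair is continuous in time with values in $\cH$, because $q\in H^1_tL^2$ on interior cylinders and $q\in L^\infty_tL^5$. Hence $\skp{U,\Theta}$ is continuous at the junction, and \eqref{weak} holds across it.

For $\eta_*\in\cU$, let $d(\eta_*)$ be half the supremum of the radii $\rho\le1$ for which the ball of radius $\rho$ about $\eta_*$ lies in some chart. This function is positive and continuous on $\cU$. Restart successively at the times $\tau_0=0$, $\tau_{k+1}=\tau_k+\big(d(\eta(\tau_k))/(4C_*)\big)^3$, and let $T=\lim\tau_k$. If $T<\infty$, then $\eta(t)$ has a uniform limit $\eta(T)$ by Lemma~\ref{lem:energy}, and $d(\eta(\tau_k))\to0$. Therefore $\eta(T)\notin\cU$, which is the stated alternative.\qed

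\end{document}
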